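# Sharp asymptotics and plan selection for regularized optimal transport with general non-degenerate costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Optimal transport between $N\ge2$ compactly supported densities is studied under a vanishing entropic or power (for instance, quadratic) penalty. The cost is any $C^2$ function satisfying the standard non-degeneracy condition, which for two margins is the invertibility of its mixed Hessian. No twist condition, uniqueness of the optimal plan or regularity of the potentials is assumed. In this generality, at most the order of the regularization error was known. Its exact constant is identified, and the regularized plans are shown to converge to the unique minimizer of an explicit functional on the set of optimal plans. For the entropic penalty, finite entropy of the margins suffices. For the Wasserstein barycenter problem, the constant involves the entropy of the barycenter. The main tool is a smoothing of couplings that adapts its shape to the coupling and keeps the margins exactly, following a principle used by Kojadinovic and Yi for empirical copulas.

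## 1. Introduction

Let $\mu_1,\dots,\mu_N$, $N\ge 2$, be probability measures on $\mathbb R^d$ with compact supports $\mathcal X_1,\dots,\mathcal X_N$. They are assumed to have densities, denoted by the same symbols, and we write $\mathrm{Ent}(\mu)=\int\mu\log\mu\,dx$. Let $\mathcal X=\mathcal X_1\times\dots\times\mathcal X_N$, let $\Pi$ be the set of couplings of the $\mu_i$, and let $R=\mu_1\otimes\dots\otimes\mu_N$. Given a cost $c$, the optimal transport problem is $T_0=\min_{\pi\in\Pi}\int c\,d\pi$, and its set of solutions is denoted by $\Pi_0$. In computations and in statistics, it is commonly replaced by
$$
T_\varepsilon=\min_{\pi\in\Pi,\ \pi\ll R}\Big\{\int c\,d\pi+\varepsilon\int\Phi\Big(\frac{d\pi}{dR}\Big)dR\Big\},\tag{1}
$$
where $\Phi(t)=t\log t$ or $\Phi(t)=t^p$ with $p>1$. This problem has a unique solution $\pi_\varepsilon$. Two basic questions arise as $\varepsilon\to0$. What is the exact size of $T_\varepsilon-T_0$? Does $\pi_\varepsilon$ converge when $\Pi_0$ is not a singleton, and to which plan?

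For two margins and the quadratic cost, the first question has been answered. The entropic case was treated in [1, 9, 12] and the case $p=2$ in [14]. Recently, Cardoso-Perelló, González-Sanz and Nutz [4] covered all the above penalties under mild conditions on the margins. Pal [24] obtained the entropic constant for strictly convex costs under regularity assumptions on the solution of the unregularized problem. For general $C^2$ costs with invertible mixed Hessian and bounded densities, Carlier, Pegon and Tamanini [6] proved that
$$T_\varepsilon=T_0+\tfrac d2\,\varepsilon\log(1/\varepsilon)+O(\varepsilon)$$
in the entropic case. Nenna and Pegon [22] extended these bounds to $N$ margins, and Eckstein and Nutz [11] gave rates for general penalties. None of the last three works identifies the constant. The second question has been answered for finite spaces [8] and for the distance cost [10, 23]. To our knowledge, it was open for smooth non-degenerate costs, whose optimal plans need be neither unique nor induced by maps [20].

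In this work, we answer both questions for all non-degenerate costs, any number of margins and both kinds of penalty. For instance, let $N=2$, let $\Phi(t)=t\log t$, and assume only that $\det D^2_{12}c$ does not vanish and that the margins have finite entropy. Then
$$
T_\varepsilon=T_0+\frac d2\,\varepsilon\log\frac1{2\pi\varepsilon}+\frac\varepsilon2\Big\{\min_{\gamma\in\Pi_0}\int\log\big(w_1w_2\,|\det D^2_{12}c|\big)\,d\gamma-\mathrm{Ent}(\mu_1)-\mathrm{Ent}(\mu_2)\Big\}+o(\varepsilon),\tag{2}
$$
where $w_i(x)$ is the conditional probability under $\gamma$ of the point $x$ given its $i$th coordinate. The minimizer in (2) is unique, and $\pi_\varepsilon$ converges to it. The selected plan thus trades the curvature of the cost against the two conditional Shannon entropies of the plan.

The main difficulty is to spread an optimal plan with exactly the right local profile without changing its margins. Our starting point is the work of Kojadinovic and Yi [17] on smooth empirical copulas, which extends that of Segers, Sibuya and Tsukahara [26]. In their construction, the margins of the result are controlled by the marginal smoothing kernels alone. The dependence between these kernels is therefore free, and can be adapted to the object being smoothed. We apply this principle to transport plans, with Metropolis–Hastings kernels [15, 21] in place of their binomial and beta-binomial kernels.

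Several other ingredients are borrowed. The geometry of the optimal set comes from [20, 25], the Laplace and integrated Alexandrov bounds from [6, 22], and block approximations from [5]. Gaussian and Barenblatt profiles are obtained by duality in [4], and Laplace expansions around smooth optimal graphs are studied in [18]. Treating a main part sharply and a small remainder crudely is the strategy of [7] for the Fisher information penalty, building on the margin-preserving smoothing of [3].

Section 2 introduces the smoothing. Section 3 gives the assumptions and constructs the limiting functional. The main results are stated in Section 4, and Section 5 makes them explicit for two margins and for barycenters. All proofs are in the appendices.

## 2. A class of margin-preserving, shape-adaptive smoothings

Throughout, $k=(N-1)d$, and points of $(\mathbb R^d)^N$ are written $x=(x_1,\dots,x_N)=(x_1,y)$ with $y\in\mathbb R^k$. Let $\nu$ be a finite measure on pairs $(x,\eta)$, where $\eta=(\eta_2,\dots,\eta_N)\in\mathbb R^k$. We wish to move $x$ to $(x_1,y+h\eta)$. The scalar $h>0$ sets the amount of smoothing, and the conditional law of $\eta$ given $x$ sets its shape. We use probabilistic language even when $\nu$ does not have mass one.

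**Condition 1 (Symmetric proposals).** *The measure $\nu$ is invariant under $(x,\eta)\mapsto(x,-\eta)$. For each $i\ge2$, the law of $(x_i,\eta_i)$ has a Lebesgue density $j_i$.*

For $i\geq 2$, define
$$
\alpha_i(a,\xi)=\min\Big\{1,\frac{j_i(a+h\xi,-\xi)}{j_i(a,\xi)}\Big\},\qquad a,\xi\in\mathbb R^d,\tag{3}
$$
with $\alpha_i(a,\xi)=0$ if $j_i(a,\xi)=0$. Put $z_1=x_1$. Given $(x,\eta)$, and independently for each $i\ge2$, accept the proposal $z_i=x_i+h\eta_i$ with probability $\alpha_i(x_i,\eta_i)$. If it is rejected, put $z_i=x_i$. The following result is proven in Appendix A.

**Proposition 2 (Exact margins).** *Under Condition 1, $z_i$ and $x_i$ have the same law for all $i$ and all $h>0$. The mass of the event that some proposal is rejected tends to zero as $h\to0$.*

The dependence between $\eta_2,\dots,\eta_N$ is unrestricted and need only vary measurably with $x$. This is why no regularity of the optimal plans will be required.

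## 3. The contact set and the limiting functional

### 3.1. Conditions

For $A\subset\{1,\dots,N\}$, let $Q_A(x)$ be the matrix obtained from $D^2c(x)$ by keeping the $d\times d$ blocks $(i,j)$ for which exactly one of $i,j$ lies in $A$, and setting the other blocks to zero. The next condition is the signature condition of [22, 25], in the case where it forces optimal plans to be $d$-dimensional.

**Condition 3 (Non-degenerate cost).** *The cost $c$ is $C^2$ on a neighborhood of $\mathcal X$. For every $x\in\mathcal X$, some convex combination of the matrices $Q_A(x)$ has at least $k$ positive eigenvalues.*

For $N=2$, the second requirement says that $\det D^2_{12}c\ne0$ on $\mathcal X$. It holds, for example, for $|x_1-x_2|^a$ with $a\notin\{0,1\}$ when the supports are disjoint.

**Condition 4 (Penalty and margins).** *One of the following holds.*

- **(E)** *$\Phi(t)=t\log t$, and $\mathrm{Ent}(\mu_i)<\infty$ for all $i$.*
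- **(P)** *$\Phi(t)=t^p$ with $p>1$. There is $a_0>0$ such that, for all $i$, $a_0\le\mu_i\le1/a_0$ on $\mathcal X_i$, and $|\mathcal X_i\cap B(a,s)|\ge a_0s^d$ for all $a\in\mathcal X_i$ and $s\in(0,1]$.*

We put $r(x)=1$ in case (E) and $r(x)=\prod_i\mu_i(x_i)$ in case (P). In both cases, $r$ is bounded away from zero and infinity on $\mathcal X$.

### 3.2. The contact set

After multiplication by a cutoff equal to one near $\mathcal X$, we may assume that $c\in C^2_c(\mathbb R^{dN})$. By Kantorovich duality [16], there are bounded Borel functions $u_i$ on $\mathcal X_i$ such that $\sum_iu_i(x_i)\le c(x)$ on $\mathcal X$ and $\sum_i\int u_i\,d\mu_i=T_0$. Extend them by $-\infty$. Then, successively for $i=1,\dots,N$, replace $u_i$ by
$$
a\mapsto\inf\Big\{c(x)-\sum_{j\ne i}u_j(x_j):x\in\mathbb R^{dN},\ x_i=a\Big\},\qquad a\in\mathbb R^d.
$$
Each step preserves the constraint and can only increase $u_i$, so the potentials remain optimal. They are now bounded and Lipschitz on $\mathbb R^d$, and
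$$
V(x)=c(x)-\sum_iu_i(x_i)\ge0,\qquad x\in\mathbb R^{dN}.
$$
Fix $C_0$ such that $c-C_0|\cdot|^2$ is concave. Then $\varphi_i=C_0|\cdot|^2-u_i$ is convex. For every $\pi\in\Pi$, we have $\int c\,d\pi=T_0+\int V\,d\pi$. Hence $\Pi_0$ consists of the couplings carried by the compact *contact set* $S=\{x\in\mathcal X:V(x)=0\}$.

By Alexandrov's theorem [13], a convex function has a second-order Taylor expansion at almost every point. Let $D_i\subset\mathcal X_i$ be a Borel set of full measure on which $u_i$ has such an expansion, and let $D=\prod_iD_i$. For $x\in D$,
$$
V(x+\zeta)=V(x)+\nabla V(x)\cdot\zeta+\tfrac12\zeta^\top H(x)\zeta+o(|\zeta|^2),\qquad H(x)=D^2c(x)-\mathrm{diag}\{D^2u_i(x_i)\}.\tag{4}
$$
On $S\cap D$, we have $\nabla V=0$ and $H\ge0$. Let $K(x)$ be the $k\times k$ block of $H(x)$ corresponding to $y$, and let
$$S^*=\{x\in S\cap D:K(x)\text{ is positive definite}\}.$$
The following result is proven in Appendix A.

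**Proposition 5 (Structure of optimal plans).** *Assume that Conditions 3 and 4 hold.*

*(i) There is an open set $W\supset S$ such that $\int_{\mathcal X\cup W}e^{-V/h^2}dx\le Ch^k$ for all $h>0$.*

*(ii) The fibers $\{y:(x_1,y)\in S^*\}$ are countable, and every $\gamma\in\Pi_0$ is carried by $S^*$.*

*(iii) Let $\tau(A)=\int\#\{y:(x_1,y)\in A\cap S^*\}\,dx_1$. The measure $\sigma=r(\det K)^{-1/2}\,\tau$ is finite. Every $\gamma\in\Pi_0$ is absolutely continuous with respect to $\sigma$, with*
$$
\frac{d\gamma}{d\sigma}(x)=\frac{\mu_1(x_1)\,w_1(x)\sqrt{\det K(x)}}{r(x)}.\tag{5}
$$

### 3.3. The limiting functional

Let $\Phi^*(v)=\sup_{t\ge0}\{vt-\Phi(t)\}$. It equals $e^{v-1}$ in case (E), and $(p-1)(v_+/p)^q$ with $q=p/(p-1)$ in case (P). In both cases, $0\le\Phi^*(v)\le Ce^v$. Define
$$
\Psi^*(v)=\int_{\mathbb R^k}\Phi^*(v-|\xi|^2/2)\,d\xi,\qquad\Psi(t)=\sup_{v\in\mathbb R}\{vt-\Psi^*(v)\},\quad t\ge0.
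$$
Integration in polar coordinates gives $\Psi(t)=t\log t-\frac k2t\log(2\pi)$ in case (E). In case (P), it gives $\Psi(t)=\kappa t^{1+\theta}$, where
$$
\theta=\frac{2(p-1)}{2+k(p-1)},\qquad\kappa=\frac1{1+\theta}\Big\{\frac{p^{q-1}\,\Gamma(q+k/2)}{(2\pi)^{k/2}\,\Gamma(q)}\Big\}^{\theta}.
$$
For $t>0$, let $g_t(\xi)=(\Phi^*)'\{\Psi'(t)-|\xi|^2/2\}$. This is a Gaussian profile in case (E) and a Barenblatt profile in case (P). The equality case of Young's inequality yields
$$
\int g_t\,d\xi=t,\qquad\int\Big\{\frac{|\xi|^2}2g_t+\Phi(g_t)\Big\}d\xi=\Psi(t).\tag{6}
$$
The limiting functional is
$$
J(\gamma)=\int\Psi\Big(\frac{d\gamma}{d\sigma}\Big)d\sigma\quad\text{for }\gamma\in\Pi_0,\qquad J(\gamma)=+\infty\quad\text{for }\gamma\in\Pi\setminus\Pi_0.
$$
It is well defined because $\sigma$ is finite and $\Psi$ is bounded below.

## 4. Asymptotics of the regularized problems

For a finite measure on $\mathcal X$ with Lebesgue density $\pi$, let
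$$
\mathcal E_h(\pi)=h^{-2}\int V\,d\pi+\mathcal D_h(\pi),\qquad\mathcal D_h(\pi)=h^{-k}\int_{\mathcal X}\Phi\Big(\frac{h^k\pi}r\Big)r\,dx.
$$
Both are set to $+\infty$ for measures without a density. The functional $\mathcal E_h$ is convex, and on $\Pi$ it is a rescaling of the objective in (1). The following result is proven in Appendix B.

**Theorem 6 ($\Gamma$-convergence).** *Assume that Conditions 3 and 4 hold. Then $J$ is finite on $\Pi_0$ and, along any sequence $h\to0$:*

*(i) if $\pi_h\in\Pi$ and $\pi_h\to\gamma$ weakly, then $\liminf\mathcal E_h(\pi_h)\ge J(\gamma)$;*

*(ii) for every $\gamma\in\Pi_0$, there are $\pi_h\in\Pi$ such that $\pi_h\to\gamma$ weakly and $\limsup\mathcal E_h(\pi_h)\le J(\gamma)$.*

The next theorem answers the two questions of the introduction. It is proven in Appendix C, along with the three corollaries below.

**Theorem 7 (Sharp expansion and selection).** *Assume that Conditions 3 and 4 hold. Then $J$ has a unique minimizer $\gamma^*$, and $\pi_\varepsilon\to\gamma^*$ weakly as $\varepsilon\to0$. In case (E),*
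$$
T_\varepsilon=T_0+\frac k2\,\varepsilon\log\frac1{2\pi\varepsilon}+\varepsilon\Big\{\min_{\gamma\in\Pi_0}\int\log\frac{d\gamma}{d\sigma}\,d\gamma-\sum_{i=1}^N\mathrm{Ent}(\mu_i)\Big\}+o(\varepsilon).
$$
*In case (P), with $\varsigma=2/\{2+k(p-1)\}$,*
$$
T_\varepsilon=T_0+\kappa\,\varepsilon^{\varsigma}\min_{\gamma\in\Pi_0}\int\Big(\frac{d\gamma}{d\sigma}\Big)^\theta d\gamma+o(\varepsilon^\varsigma).
$$

**Corollary 8 (Suboptimality of the regularized plan).** *Under Conditions 3 and 4, the difference $\int c\,d\pi_\varepsilon-T_0$ equals $k\varepsilon/2+o(\varepsilon)$ in case (E), and $(1-\varsigma)J(\gamma^*)\varepsilon^\varsigma+o(\varepsilon^\varsigma)$ in case (P).*

For two margins and the entropic penalty, Malamut and Sylvestre [19] obtained the order $\varepsilon$ for non-degenerate costs. They obtained the constant $d/2$ for the quadratic cost under further assumptions.

## 5. Explicit forms of the limit

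### 5.1. Two margins

When $N=2$, the potentials can be eliminated from (5).

**Corollary 9 (Two margins).** *Let $N=2$ and assume that Conditions 3 and 4 hold. In case (E), the expansion (2) holds. In case (P),*
$$
T_\varepsilon=T_0+\kappa\,\varepsilon^\varsigma\min_{\gamma\in\Pi_0}\int\Big\{\frac{w_1(x)\,w_2(x)\,|\det D^2_{12}c(x)|}{\mu_1(x_1)\,\mu_2(x_2)}\Big\}^{\theta/2}d\gamma(x)+o(\varepsilon^\varsigma).
$$
*In both cases, the minimum is attained only at $\gamma^*=\lim\pi_\varepsilon$.*

For $c(x)=|x_1-x_2|^2/2$, we have $w_1=w_2=|\det D_{12}^2c|=1$, and the known formulas are recovered.

**Remark 10.** The selected plan depends on both the curvature of the cost and the penalty. Let $d=1$ and $I_j=[2j,2j+1]$, and let both margins be uniform on $I_0\cup I_1$. On $I_j\times I_l$, put $c(x)=a_{jl}\{x_1-x_2-2(j-l)\}^2/2$ with $a_{jl}>0$. Every coupling carried by the four diagonals is optimal. By Corollary 9, the limit plan keeps a constant fraction $w$ of the mass in place, where
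$$
\frac w{1-w}=\Big(\frac{a_{01}a_{10}}{a_{00}a_{11}}\Big)^{1/4}\ \text{ in case (E)},\qquad\frac w{1-w}=\Big(\frac{a_{01}^{\theta/2}+a_{10}^{\theta/2}}{a_{00}^{\theta/2}+a_{11}^{\theta/2}}\Big)^{1/\theta}\ \text{ in case (P)}.
$$

### 5.2. Wasserstein barycenters

Let $\lambda_i>0$ with $\sum_i\lambda_i=1$, and consider
$$
c(x)=\frac12\sum_i\lambda_i|x_i-\bar x|^2,\qquad\bar x=\sum_i\lambda_ix_i.
$$
The law $\bar\mu$ of $\bar x$ under the optimal plan is the Wasserstein barycenter of the $\mu_i$ [2].

**Corollary 11 (Entropic barycenter problem).** *For this cost, in case (E), $\mathrm{Ent}(\bar\mu)$ is finite and*
$$
T_\varepsilon=T_0+\frac k2\,\varepsilon\log\frac1{2\pi\varepsilon}+\frac\varepsilon2\Big\{d\sum_i\log\lambda_i-\sum_i\mathrm{Ent}(\mu_i)-(N-2)\,\mathrm{Ent}(\bar\mu)\Big\}+o(\varepsilon).
$$

## 6. Concluding remarks

For non-degenerate costs, a divergence penalty on the ambient space reduces in the limit to another divergence, with generator $\Psi$, on the contact set. This single fact determines both the regularization error and the limit of the regularized plans.

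Three matters are not addressed. We give no rate for the remainder terms. We assume compact supports, whereas [4] allows unbounded ones for the quadratic cost. Finally, we exclude costs that degenerate somewhere on $\mathcal X$, such as $|x_1-x_2|^a$ with $a\ne2$ and overlapping supports.

## Appendix A. Proofs of Propositions 2 and 5

**Proof of Proposition 2.** Fix $i\ge2$ and a bounded Borel function $\chi$. The expectation of $\chi(z_i)-\chi(x_i)$ is
$$
\iint\{\chi(a+h\xi)-\chi(a)\}\min\{j_i(a,\xi),\,j_i(a+h\xi,-\xi)\}\,da\,d\xi.
$$
The involution $(a,\xi)\mapsto(a+h\xi,-\xi)$ preserves Lebesgue measure and changes the sign of the integrand. The integral is therefore zero.

By Condition 1, $j_i$ is even in $\xi$ almost everywhere. The mass of the rejections in coordinate $i$ is thus at most
$$\iint|j_i(a,\xi)-j_i(a+h\xi,\xi)|\,da\,d\xi.$$
For almost every $\xi$, the inner integral tends to zero by continuity of translations in $L^1$, and it is bounded by $2\int j_i(a,\xi)\,da$. Dominated convergence concludes the proof. ∎

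**Proof of Proposition 5.** *Step 1: a local inequality.* Fix $x^0\in S$. Let $Q$ be a convex combination of the $Q_A(x^0)$ as in Condition 3, and let $F$ be spanned by $k$ orthogonal eigenvectors of $Q$ with positive eigenvalues. For $\zeta\in\mathbb R^{dN}$, let $\zeta^A$ keep the blocks of $\zeta$ indexed by $A$ and have zero blocks elsewhere. The potentials cancel in the mixed difference
$$
V(x)+V(x+\zeta)-V(x+\zeta^A)-V(x+\zeta^{A^c})=\int_0^1\!\!\int_0^1(\zeta^A)^\top D^2c(x+s\zeta^A+s'\zeta^{A^c})\,\zeta^{A^c}\,ds\,ds'.
$$
As $x$ and $x+\zeta$ approach $x^0$, the right-hand side is $\frac12\zeta^\top Q_A(x^0)\zeta+o(|\zeta|^2)$. Use $V\ge0$ and average over $A$. This gives an open ball $B$ centered at $x^0$ and $\lambda>0$ such that
$$
V(x)+V(x')\ge\lambda|(x-x')_F|^2-C|(x-x')_{F^\perp}|^2,\qquad x,x'\in\bar B,\tag{A.1}
$$
where the subscripts denote orthogonal projections. Cover $S$ by finitely many such balls, and let $W$ be their union.

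*Step 2: proof of (i).* On each slice of $\bar B$ parallel to $F$, let $x'$ minimize $V$. By (A.1), $2V(x)\ge\lambda|x-x'|^2$ on that slice. Integrating over the slice and then over $F^\perp$ gives $\int_Be^{-V/h^2}dx\le Ch^k$. On the compact set $\mathcal X\setminus W$, the function $V$ has a positive lower bound. This proves (i).

*Step 3: proof of (ii).* By (A.1), $S\cap B$ is contained in the graph of a Lipschitz map from $F^\perp\simeq\mathbb R^d$ to $F$. Let $f=(f_1,\dots,f_N):\mathbb R^d\to\mathbb R^{dN}$ parametrize this graph, and let $Z=f^{-1}(S\cap B\cap D)$. Almost every $b\in Z$ is a density point of $Z$ at which $f$ is differentiable. We claim that, at such a point,
$$
\operatorname{range}Df(b)=\ker H\{f(b)\}.\tag{A.2}
$$
Indeed, every unit vector $e$ is a limit of $(b_n-b)/|b_n-b|$ with $b_n\in Z$ and $b_n\to b$. Since $V\{f(b_n)\}=0$, the expansion (4) gives $(Df\,e)^\top H\,Df\,e=0$, and hence $H\,Df\,e=0$. Moreover, (A.1) and (4) show that $H$ is positive definite on $F$, so $\dim\ker H\le d$. As $Df(b)$ is injective, (A.2) follows.

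If $K\{f(b)\}$ is singular, then $\ker H$ contains a nonzero vector whose first block vanishes. By (A.2), $\det Df_1(b)=0$. We now use the area formula [13]: for a Lipschitz map $f_1:\mathbb R^d\to\mathbb R^d$ and a Borel function $\chi\ge0$,
$$
\int\chi\,|\det Df_1|\,db=\int\sum_{b\in f_1^{-1}(a)}\chi(b)\,da.
$$
It shows that the projection of $(S\cap D)\setminus S^*$ on the first coordinate is Lebesgue null. Any $\gamma\in\Pi_0$ is carried by $S\cap D$ and has an absolutely continuous first margin, so it is carried by $S^*$.

For $x\in S^*$, we have $V(x_1,y+\eta)=\frac12\eta^\top K(x)\eta+o(|\eta|^2)$. Thus $y$ is an isolated zero of $V(x_1,\cdot)$, and the fibers of $S^*$ are countable.

*Step 4: proof of (iii).* By the Lusin–Novikov theorem, a Borel set with countable fibers is a countable disjoint union of Borel graphs. Hence $\tau$ is a $\sigma$-finite Borel measure. Disintegrating $\gamma\in\Pi_0$ with respect to $x_1$ gives $\gamma=\mu_1w_1\tau$, which is (5).

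Fix $x_1$, and integrate over disjoint small balls around finitely many points of its fiber. Rescaling and Fatou's lemma give
$$
\liminf_{h\to0}h^{-k}\int_{\{y:(x_1,y)\in W\}}e^{-V(x_1,y)/h^2}dy\ge(2\pi)^{k/2}\sum_{y:(x_1,y)\in S^*}\{\det K(x_1,y)\}^{-1/2}.
$$
Integrate in $x_1$, and use Fatou's lemma again together with (i). Since $r$ is bounded, $\sigma$ is finite. ∎

## Appendix B. Proof of Theorem 6

Call $G=\prod_iG_i$ *regular* if each $G_i\subset D_i$ is compact, the functions $D^2u_i$ and $\mu_i$ are continuous on $G_i$, and the second-order expansion of $u_i$ is uniform over base points in $G_i$. On a regular set, $H$, $K$ and $r$ are continuous, and (4) is uniform in $x\in G$. By the theorems of Egorov and Lusin, for every $\delta>0$ there is a regular set with $\mu_i(G_i)\ge1-\delta$ for all $i$.

We first establish two lemmas, one for each part of the theorem.

**Lemma 12.** *Let $G$ be regular, and let $\Omega\subset G$ be a compact set on which $K\ge\lambda I$ for some $\lambda>0$. For every $\chi\in C(\mathcal X)$,*
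$$
\limsup_{h\to0}h^{-k}\int_\Omega\Phi^*(\chi-V/h^2)\,r\,dx\le\int\Psi^*(\chi)\,d\sigma.
$$

**Proof.** By (4), uniformly in $x=(x_1,y)\in\Omega$,
$$
V(x_1,y)+V(x_1,y+\eta)-2V(x_1,y+\eta/2)=\tfrac14\eta^\top K(x)\eta+o(|\eta|^2).
$$
Since $V\ge0$, there is $\varrho>0$ such that
$$
V(x_1,y)+V(x_1,y+\eta)\ge\lambda|\eta|^2/8,\qquad(x_1,y)\in\Omega,\ |\eta|\le\varrho.\tag{B.1}
$$
Let $\Omega_{x_1}$ be the fiber of $\Omega$ above $x_1$, and put
$$I_h(x_1)=h^{-k}\int_{\Omega_{x_1}}\Phi^*(\chi-V/h^2)\,r\,dy.$$
Cover $\Omega_{x_1}$ by closed cubes of diameter $\varrho$, whose number is bounded independently of $x_1$. In each cube, let $y^*$ minimize $V(x_1,\cdot)$ over the points of $\Omega_{x_1}$. Then (B.1) gives $V(x_1,y)\ge\lambda|y-y^*|^2/16$ at these points. Since $\Phi^*(v)\le Ce^v$, it follows that $I_h(x_1)\le C$ uniformly in $x_1$ and $h$.

Now fix $x_1$. By (B.1), $V(x_1,\cdot)$ has finitely many zeros in $\Omega_{x_1}$, and each gives a point of $S^*$. Outside the open balls of radius $\varrho/2$ around these zeros, $V(x_1,\cdot)$ has a positive lower bound on $\Omega_{x_1}$. That region contributes $o(1)$ to $I_h(x_1)$.

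Near a zero $y$, substitute $y+h\eta$ for the variable of integration. The integrand is dominated by $Ce^{-\lambda|\eta|^2/8}$. Its upper limit is at most $\Phi^*\{\chi(x)-\frac12\eta^\top K(x)\eta\}\,r(x)$, where $x=(x_1,y)$. Therefore
$$
\limsup_{h\to0}I_h(x_1)\le\sum_{y:(x_1,y)\in S^*}\Psi^*\{\chi(x)\}\,\frac{r(x)}{\sqrt{\det K(x)}}.
$$
The reverse Fatou lemma in $x_1$ concludes the proof. ∎

In the next lemma, $\Theta(t)=t\log_+t$ in case (E) and $\Theta(t)=t^{1+N(p-1)}$ in case (P).

**Lemma 13.** *For every $s\in(0,1]$, there are countable Borel partitions of $\mathcal X_1,\dots,\mathcal X_N$ into cells of diameter at most $s$, and a Borel function $\ell\ge0$ on $\mathcal X$, with the following properties.*

*(i) If $x\in S\cap D$ and $x_i'$ lies in the cell of $x_i$ for every $i$, then $V(x')\le s^2\ell(x)$. Moreover, $\int\ell\,d\pi\le C$ for all $\pi\in\Pi$.*

*(ii) Let $\omega$ be a measure on $\mathcal X$ of mass at most $2$ whose margins have densities $\omega_i\ge\mu_i$. Draw $x$ from $\omega$. Then, independently for each $i$, draw $x_i'$ from $\omega_i$ conditioned on the cell of $x_i$. The law $\hat\omega$ of $x'$ has margins $\omega_i$ and, if $s=\beta h$ with $\beta\in(0,1]$,*
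$$
\mathcal D_h(\hat\omega)\le C_\beta\Big\{1+\sum_i\int\Theta(\omega_i)\,dx_i\Big\}.
$$

*The constants do not depend on $s$, $h$ or $\omega$, and $C$ does not depend on $\beta$.*

**Proof.** Let $\bar\chi(a)$ denote the average of a function $\chi$ over $B(a,2s)$. Put $\Lambda_i=s^{-2}(\bar\varphi_i-\varphi_i)$, which is nonnegative by convexity. Fix a smooth, compactly supported $\chi\ge\mathbf 1_{\mathcal X_i}$. Then
$$
\int_{\mathcal X_i}\Lambda_i\,da\le s^{-2}\int\chi(\bar\varphi_i-\varphi_i)\,da=s^{-2}\int\varphi_i(\bar\chi-\chi)\,da\le C.\tag{B.2}
$$
For $a\in D_i$, let $\psi_{i,a}(b)=\varphi_i(b)-\varphi_i(a)-\nabla\varphi_i(a)\cdot(b-a)$. This function is convex and nonnegative. It vanishes at $a$, and its average over $B(a,2s)$ is $s^2\Lambda_i(a)$. If $|b-a|=s$, Jensen's inequality on $B(b,s)$ gives $\psi_{i,a}(b)\le2^ds^2\Lambda_i(a)$. By convexity,
$$\psi_{i,a}(b)\le2^ds\,|b-a|\,\Lambda_i(a)\qquad\text{for }|b-a|\le s.$$
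Recall that $V=(c-C_0|\cdot|^2)+\sum_i\varphi_i$, where the first term is concave, and that $V$ and $\nabla V$ vanish on $S\cap D$. Hence, if $x\in S\cap D$ and $|x_i'-x_i|\le s$ for all $i$,
$$
V(x')\le\sum_i\psi_{i,x_i}(x_i')\le2^ds\sum_i|x_i'-x_i|\,\Lambda_i(x_i).\tag{B.3}
$$

Whatever the partitions, $\hat\omega$ has margins $\omega_i$. On a product cell $P=\prod_iP_i$ of positive $\omega$-mass, its density satisfies
$$
\hat\omega(x')=\omega(P)\prod_i\frac{\omega_i(x_i')}{\omega_i(P_i)}\le\frac{\prod_i\omega_i(x_i')}{\prod_{i\ge2}\omega_i(P_i)}.\tag{B.4}
$$

*Case (P).* Take the Voronoi cells of a maximal $s/2$-separated subset of $\mathcal X_i$, with ties broken by order. They have diameter at most $s$ and $\mu_i$-mass at least $a_0^2(s/4)^d$. Since the densities are bounded, (B.2) and (B.3) give (i) with $\ell(x)=2^d\sum_i\Lambda_i(x_i)$. By (B.4), $\hat\omega\le Cs^{-k}\prod_i\omega_i$. Hence, by the inequality between arithmetic and geometric means,
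$$
\mathcal D_h(\hat\omega)=\int\Big(\frac{h^k\hat\omega}r\Big)^{p-1}d\hat\omega\le C\beta^{-k(p-1)}\int\prod_i\omega_i^{p-1}\,d\hat\omega\le C\beta^{-k(p-1)}\sum_i\int\Theta(\omega_i)\,dx_i.
$$

*Case (E).* Let $n_i=1+\lfloor\Lambda_i\rfloor$. For each $n\ge1$, cut $\mathcal X_i\cap\{n_i=n\}$ by a grid of cubes of diameter $s/n$. Then (B.3) gives (i) with $\ell=N2^d$.

Give each nonempty cell $P_i$ of level $n$ the weight $e(P_i)=n^{-2}(s/n)^d$. There are at most $C(n/s)^d$ cells of level $n$, so the weights sum to at most $C$. Let $m\le2$ be the mass of $\omega$. We use the inequality $a\log(b/a)\le b$ twice, first on cells and then pointwise:
$$
\sum_{P_i}\omega_i(P_i)\log\frac1{\omega_i(P_i)}\le C+\sum_{P_i}\omega_i(P_i)\log\frac1{e(P_i)}=C+md\log\frac1s+(d+2)\int\omega_i\log n_i\,dx_i,
$$
$$
\int\omega_i\log n_i\,dx_i\le\int\Theta(\omega_i)\,dx_i+\int_{\mathcal X_i}n_i\,dx_i\le\int\Theta(\omega_i)\,dx_i+C.
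$$
The last step uses (B.2). Combining these bounds with (B.4), we obtain
$$
\mathcal D_h(\hat\omega)=\int\log(h^k\hat\omega)\,d\hat\omega\le mk\log\frac hs+C+(d+3)\sum_i\int\Theta(\omega_i)\,dx_i.
$$
Since $h/s=1/\beta$, this proves (ii). ∎

**Proof of Theorem 6 (i).** We may assume that $\mathcal E_h(\pi_h)$ is bounded above. By Young's inequality, for every $v\in\mathbb R$ and at every point of $\mathcal X$,
$$
h^{-2}V\pi_h+h^{-k}\Phi(h^k\pi_h/r)\,r\ge v\,\pi_h-h^{-k}\Phi^*(v-V/h^2)\,r.\tag{B.5}
$$
Take $v=V/(2h^2)$, integrate, and use Proposition 5 (i). This gives $\int V\,d\pi_h\le Ch^2$, so $\gamma\in\Pi_0$.

Fix $\chi\in C(\mathcal X)$ and $\delta,n>0$. Choose a regular set $G$ with $\mu_i(G_i)\ge1-\delta$ for all $i$, and a compact set $L\subset S^*\cap G$ with $\gamma(L)\ge1-(N+1)\delta$. Since $K$ is continuous on $G$, there is an open set $U\supset L$ such that $K$ is uniformly positive definite on $\Omega=G\cap\bar U$.

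The margins of $\pi_h$ are fixed, so $\pi_h(G)\ge1-N\delta$. Weak convergence gives $\liminf\pi_h(U)\ge\gamma(L)$. Thus $\limsup\pi_h(\mathcal X\setminus\Omega)\le(2N+1)\delta$.

Apply (B.5) with $v=\chi$ on $\Omega$ and $v=-n$ on $\mathcal X\setminus\Omega$. Lemma 12 and Proposition 5 (i) give
$$
\liminf\mathcal E_h(\pi_h)\ge\int\chi\,d\gamma-\int\Psi^*(\chi)\,d\sigma-(2N+1)(n+\|\chi\|_\infty)\delta-Ce^{-n}.
$$
Let $\delta\to0$ and then $n\to\infty$. With $t=d\gamma/d\sigma$, we obtain
$$
\liminf\mathcal E_h(\pi_h)\ge\int\{\chi t-\Psi^*(\chi)\}\,d\sigma.
$$
Since $\sigma$ is finite, this extends to bounded Borel $\chi$ by bounded approximation $\sigma$-almost everywhere. Take for $\chi$ the truncation of $\Psi'(t)$ to $[-n,n]$. By concavity of $v\mapsto vt-\Psi^*(v)$, the integrand is at least $-\Psi^*(0)$, and it tends to $\Psi(t)$ as $n\to\infty$. Fatou's lemma completes the proof. ∎

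**Proof of the finiteness of $J$.** For $\gamma\in\Pi_0$, apply Lemma 13 with $\omega=\gamma$ and $s=h$. The couplings $\hat\omega$ converge weakly to $\gamma$, and $\mathcal E_h(\hat\omega)$ is bounded above. By part (i), $J(\gamma)<\infty$. ∎

**Proof of Theorem 6 (ii).** Let $\gamma\in\Pi_0$ and $t=d\gamma/d\sigma$. Fix $\beta,\vartheta\in(0,1)$ and $\delta\in(0,\vartheta/2)$.

*Step 1: the shape of the smoothing.* Let $G$ be regular, and let $L\subset S^*\cap G$ be a compact set on which $t$ is positive and continuous. For $x\in L$, put $g(x,\eta)=g_{t(x)}\{K(x)^{1/2}\eta\}$. For $M>0$, define
$$
\nu(dx,d\eta)=\mathbf 1_L(x)\,\mathbf 1(|\eta|\le M)\,r(x)\,g(x,\eta)\,\tau(dx)\,d\eta,
$$
$$
A(\nu)=\int_L\int_{|\eta|\le M}\Big\{\tfrac12\eta^\top K\eta\;g+\Phi(g)\Big\}\,r(x)\,d\eta\,\tau(dx).
$$
On $L$, the functions $t$ and $\det K$ are bounded away from zero and infinity. In particular, $\tau(L)<\infty$.

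By (6), the law $\nu_0$ of $x$ under $\nu$ satisfies $\nu_0\le\gamma$. As $M\to\infty$, its mass tends to $\gamma(L)$ and $A(\nu)$ tends to $\int_L\Psi(t)\,d\sigma$. By Lusin's theorem, $\gamma(L)$ can be made arbitrarily close to one. Since $\Psi(t)$ is $\sigma$-integrable and $\Psi(0)=0$, we can choose $G$, $L$ and $M$ such that
$$
\nu_0(\mathcal X)\ge1-\delta,\qquad A(\nu)\le J(\gamma)+\delta.
$$

The measure $\nu$ is even in $\eta$. It is bounded by a multiple of the product of $\gamma$ and Lebesgue measure on $\{|\eta|\le M\}$. It therefore satisfies Condition 1. We choose versions of the densities $j_i$ that vanish outside $G_i\times\mathbb R^d$, so that accepted proposals lie in $G_i$.

*Step 2: the accepted part.* Apply the smoothing of Section 2. Write the law of $z$ as $\pi^{\rm a}+\pi^{\rm r}$, where $\pi^{\rm a}$ corresponds to the event that all proposals are accepted. By Proposition 2, the mass of $\pi^{\rm r}$ tends to zero. Equivalently, $\alpha=\prod_{i\ge2}\alpha_i(x_i,\eta_i)$ tends to one in $L^1(\nu)$.

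The expansion (4) is uniform on $L$, and $K$ is uniformly positive definite there. Distinct points of a fiber of $L$ are thus separated by a fixed positive distance. For small $h$, the balls of radius $Mh$ around them are disjoint. The density of $\pi^{\rm a}$ is then $h^{-k}r(x)g(x,\eta)\alpha$ at $z=(x_1,y+h\eta)$, for $x\in L$ and $|\eta|\le M$, and it is zero elsewhere. Hence
$$
\mathcal E_h(\pi^{\rm a})=\int_L\int_{|\eta|\le M}\Big[\frac{V(z)}{h^2}\,r(x)\,g\,\alpha+\Phi\Big\{\frac{r(x)\,g\,\alpha}{r(z)}\Big\}r(z)\Big]d\eta\,\tau(dx),
$$
where the integrand is zero if $\alpha=0$. If $\alpha>0$, then $z\in G$, so $r(z)/r(x)\to1$ uniformly. Also, $V(z)/h^2\to\frac12\eta^\top K(x)\eta$ uniformly. By bounded convergence,
$$
\mathcal E_h(\pi^{\rm a})\to A(\nu).\tag{B.6}
$$

*Step 3: the remainder.* Let $\omega'=\gamma-\nu_0+\pi^{\rm r}$. By Proposition 2, $\pi^{\rm a}+\omega'\in\Pi$, and the mass of $\omega'$ is at most $\delta+o(1)$. Put
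$$
\omega=\gamma+\frac{1-\vartheta}\vartheta\,\omega'.
$$
Then $(1-\vartheta)\pi^{\rm a}+\vartheta\omega\in\Pi$. For small $h$, the mass of $\omega$ is at most $2$ and
$$
\mu_i\le\omega_i\le\mu_i/\vartheta,\qquad\|\omega_i-\mu_i\|_{L^1}\le2\delta/\vartheta.\tag{B.7}
$$
Let $\hat\omega$ be given by Lemma 13 with $s=\beta h$, and define
$$
\pi_h=(1-\vartheta)\pi^{\rm a}+\vartheta\hat\omega.
$$
This measure belongs to $\Pi$. It is obtained from $\gamma$ by moving mass over distances $O(h)$, so $\pi_h\to\gamma$ weakly.

The measure $\vartheta\omega$ is the sum of a measure bounded by $\gamma$ and of $(1-\vartheta)\pi^{\rm r}$. By Lemma 13 (i), the first part contributes at most $Cs^2$ to $\vartheta\int V\,d\hat\omega$. The second part has mass $o(1)$ and ends within distance $O(h)$ of $L$. There, $V=O(h^2)$ by (4). Thus
$$
\vartheta h^{-2}\int V\,d\hat\omega\le C\beta^2+o(1),\tag{B.8}
$$
where $C$ depends on none of $\beta,\vartheta,\delta$.

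*Step 4: conclusion.* By the convexity of $\mathcal E_h$, together with (B.6), (B.8) and Lemma 13 (ii),
$$
\limsup_{h\to0}\mathcal E_h(\pi_h)\le(1-\vartheta)\{J(\gamma)+\delta\}+C\beta^2+\vartheta C_\beta\Big\{1+\sum_i\limsup_{h\to0}\int\Theta(\omega_i)\,dx_i\Big\}.
$$
The function $\Theta(\mu_i/\vartheta)$ is integrable by Condition 4. By (B.7) and dominated convergence, the last upper limit tends to $\int\Theta(\mu_i)\,dx_i<\infty$ as $\delta\to0$. Let $\delta\to0$, then $\vartheta\to0$, and finally $\beta\to0$. The right-hand side tends to $J(\gamma)$. Since weak convergence on $\Pi$ is metrizable, a diagonal argument gives the required sequence. ∎

## Appendix C. Proofs of Theorem 7 and Corollaries 8, 9 and 11

**Proof of Theorem 7.** In case (E), put $h=\sqrt\varepsilon$. For $\pi\in\Pi$ with a density, the penalty in (1) is $\varepsilon\{\mathrm{Ent}(\pi)-\sum_i\mathrm{Ent}(\mu_i)\}$. The objective therefore equals
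$$
T_0+\varepsilon\Big\{\mathcal E_h(\pi)+\frac k2\log\frac1\varepsilon-\sum_i\mathrm{Ent}(\mu_i)\Big\}.
$$
In case (P), put $h^2=\varepsilon^\varsigma$. The objective then equals $T_0+h^2\mathcal E_h(\pi)$. In both cases, $\pi_\varepsilon$ minimizes $\mathcal E_h$ over $\Pi$.

The set $\Pi$ is weakly compact. Let $\gamma^*$ be the limit of $\pi_\varepsilon$ along a subsequence. By Theorem 6, for every $\gamma\in\Pi_0$ and along that subsequence,
$$
J(\gamma^*)\le\liminf\mathcal E_h(\pi_\varepsilon)\le\limsup\mathcal E_h(\pi_\varepsilon)\le J(\gamma).
$$
Hence $\gamma^*$ minimizes $J$, and $\mathcal E_h(\pi_\varepsilon)\to\min J$. The set $\Pi_0$ is convex, $J$ is finite on it, and $\Psi$ is strictly convex. The minimizer is therefore unique, and the whole family converges. Substituting the expressions for $\Psi$ gives the two expansions. ∎

**Proof of Corollary 8.** Let $\Delta_\varepsilon=\int c\,d\pi_\varepsilon-T_0$. Using $\pi_\varepsilon$ as a competitor in the problem with parameter $a\varepsilon$, $a>0$, gives
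$$
(T_{a\varepsilon}-T_0)-a(T_\varepsilon-T_0)\le(1-a)\Delta_\varepsilon.
$$
By Theorem 7, the left-hand side is $-\frac k2\varepsilon a\log a+o(\varepsilon)$ in case (E), and $(a^\varsigma-a)J(\gamma^*)\varepsilon^\varsigma+o(\varepsilon^\varsigma)$ in case (P). Divide by $(1-a)\varepsilon$ or by $(1-a)\varepsilon^\varsigma$, respectively. Let $\varepsilon\to0$, and then let $a\to1$ from below and from above. ∎

**Proof of Corollary 9.** Let $\gamma\in\Pi_0$, and use the local parametrization $f$ of Appendix A. Write $H_{12}=D^2_{12}c$ and $H_{22}=K$. By (A.2), for almost every $b\in Z$,
$$
H_{11}Df_1+H_{12}Df_2=0,\qquad H_{12}^\top Df_1+K\,Df_2=0.
$$
Since $H_{12}$ is invertible and $Df$ is injective, both $Df_1$ and $Df_2$ are invertible. The second identity gives
$$|\det H_{12}|\,|\det Df_1|=\det K\,|\det Df_2|.$$

The Lipschitz map $f_1$ sends null sets to null sets. The image of $\gamma|_B$ under $f^{-1}$ therefore has a density $\rho$. The area formula for $f_i$ shows that, at $\gamma$-almost every point $x=f(b)$,
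$$\mu_i(x_i)\,w_i(x)=\rho(b)/|\det Df_i(b)|,\qquad i=1,2.$$
It follows that $\mu_1w_1\det K=\mu_2w_2|\det H_{12}|$. Inserting this into (5), we obtain
$$
\frac{d\gamma}{d\sigma}=\frac{\{\mu_1\,\mu_2\,w_1\,w_2\,|\det D^2_{12}c|\}^{1/2}}r\qquad\gamma\text{-almost everywhere}.
$$
The result now follows from Theorem 7. ∎

**Proof of Corollary 11.** Here $D^2_{ij}c=-\lambda_i\lambda_jI$ for $i\ne j$. The uniform average $Q$ of the $Q_A$ satisfies
$$2\zeta^\top Q\zeta=\sum_i\lambda_i^2|\zeta_i|^2-|\bar\zeta|^2.$$
It is positive definite on the $k$-dimensional space $\{\bar\zeta=0\}$, so Condition 3 holds.

Since $c$ is quadratic on $\mathcal X$, the mixed differences of Appendix A have no remainder. They give
$$\sum_i\lambda_i^2|x_i-x_i'|^2\le|\bar x-\bar x'|^2,\qquad x,x'\in S.$$
Thus $x=f(\bar x)$ on $S$ for a Lipschitz map $f:\mathbb R^d\to\mathbb R^{dN}$. Let $Z=\{\bar x:x\in S\cap D\}$. On $S\cap D$, we have $\nabla u_i(x_i)=\lambda_i(x_i-\bar x)$, so $x_i$ determines $\bar x$ and hence $x$. Therefore the optimal plan $\gamma$ is unique, $w_1=1$, and each $f_i$ is injective on $Z$.

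The proof of (A.2) applies to this parametrization. Put $M_i=Df_i(b)$ and $A_i=\lambda_iI-D^2u_i\{f_i(b)\}$. For almost every $b\in Z$, we have $\sum_i\lambda_iM_i=I$. As $H=\mathrm{diag}(A_i)-(\lambda_i\lambda_jI)_{i,j}$, the identity $H\,Df=0$ reads $A_iM_i=\lambda_iI$. Since $H\ge0$, we also have $A_i\ge\lambda_i^2I$, so that $0<M_i\le\lambda_i^{-1}I$. The matrix determinant lemma gives
$$
\det K=\det\Big(I-\sum_{i\ge2}\lambda_i^2A_i^{-1}\Big)\prod_{i\ge2}\det A_i=\Big(\prod_{i=1}^N\lambda_i^d\Big)\frac{\det M_1}{\prod_{i\ge2}\det M_i}.
$$
By the area formula, $\bar\mu$ has density $\bar\mu(b)=\mu_i\{f_i(b)\}\det M_i$ on $Z$, for every $i$. In particular, $\mathrm{Ent}(\bar\mu)\le\mathrm{Ent}(\mu_i)-d\log\lambda_i<\infty$. Substituting into (5) yields
$$
\frac{d\gamma}{d\sigma}(x)=\bar\mu(\bar x)^{1-N/2}\prod_{i=1}^N\{\lambda_i^d\,\mu_i(x_i)\}^{1/2}\qquad\gamma\text{-almost everywhere},
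$$
and Theorem 7 gives the result. ∎
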